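# Spectral-norm estimation in a censored linear dynamical system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the system $x_{t+1}=Ax_t+w_t$ in $\mathbb R^d$ with standard Gaussian noise. A state is recorded only when it falls in an observable set. These sets are arbitrary, may depend on the past, and are accessible through membership queries. Plevrakis (2021) proved a Frobenius-norm bound for stable systems observed for a time $T\gtrsim d^2$, and left the spectral-norm problem open. We solve this problem. If a constant fraction of the transitions is recorded, a deterministic polynomial-time estimator has Gramian-weighted spectral error $\tilde O(\sqrt{d/T})$ once $T$ exceeds $d$ times the mixing time, up to a logarithmic factor. This rate is optimal up to logarithms, even without censoring. We also give bounds that require no stability. The proofs rest on an approximate Stein identity which holds on every Borel set.

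## 1 Introduction

The estimation of an autoregression from censored observations goes back at least to Zeger and Brookmeyer (1986). Without censoring, least squares estimates a stable $d\times d$ transition matrix at the rate $\sqrt{d/T}$ in spectral norm, up to logarithms, and no estimator does better (Simchowitz *et al.*, 2018). Spectral bounds are the ones needed to certify stability or to design a robust controller. Under censoring, least squares is biased, since the noise itself determines whether a transition is recorded.

For independent data, Daskalakis *et al.* (2018, 2019) developed likelihood methods which use a membership oracle for the observable set. Plevrakis (2021) extended this approach to stable diagonalizable systems. His estimator has Frobenius error $\tilde O(d/\sqrt T)$ when $T\gtrsim d^2+d/(1-\rho)$, where $\rho$ is the spectral radius. It needs a lower bound on the conditional probability of observing the next state, at all but $\tilde O(d)$ of the observed times. He leaves a spectral-norm bound as an open problem, and to our knowledge his result is still the best available. Recent work on missing entries (Ruwanpathirana *et al.*, 2026) assumes that missingness is independent of the state.

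We obtain the spectral rate in polynomial time. For systems with bounded mixing time, the trajectory length needed for spectral accuracy $\varepsilon$ drops from $\tilde O(d^2/\varepsilon^2)$ to $\tilde O(d/\varepsilon^2)$. We need neither diagonalizability nor a bound on individual observation probabilities.

Our estimating equations come from integration by parts. On truncated domains, this is usually done with a weight that vanishes on the boundary (Hyvärinen, 2007; Liu *et al.*, 2022; Yu *et al.*, 2022). Williams and Liu (2023) obtain approximate identities from sampled boundary points, and Vári-Kakas and Wiedmer (2026) treat unknown sets with algebraic boundary. A general Borel set has no usable boundary. We therefore restrict the problem to lines, as in pseudo-likelihood methods (Besag, 1975; see Fotakis *et al.*, 2020, for truncated Boolean data), and compute the weight from a small linear program. The resulting errors may be strongly dependent across directions. To control them, we choose the directions by matrix multiplicative weights (Tsuda *et al.*, 2005; Arora and Kale, 2007).

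Section 2 describes the model and the estimators. Section 3 states the results, and Section 4 compares them with earlier bounds. Section 5 proves the Main Lemma, and Section 6 concludes. The auxiliary results are proved in Section 7.

## 2 Censored dynamical model and estimation procedure

### 2.1 Notations and general setting

Let $x_0=0$ and
$$x_{t+1}=Ax_t+w_t,\qquad 0\le t\le T.$$
The state $x_t$ is observed if and only if it belongs to a Borel set $S_t\subset\mathbb R^d$. The statistician has a membership oracle for each $S_t$. The following assumption is in force throughout.

**Assumption 1.** There is a filtration $(\mathcal F_t)$ such that:

- (A1) $w_t\sim\mathcal N(0,I)$ is independent of $\mathcal F_t$ and is $\mathcal F_{t+1}$-measurable;
- (A2) the random function $y\mapsto \mathbf 1_{y\in S_{t+1}}$ is $\mathcal F_t\otimes\mathcal B(\mathbb R^d)$-measurable.

Thus $S_{t+1}$ may be chosen by an adversary who knows $A$ and the whole past, but not $w_t$. The recorded transitions are counted by
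$$o_t=\mathbf 1_{x_t\in S_t,\ x_{t+1}\in S_{t+1}},\qquad N_n=\sum_{t=1}^n o_t.$$
The procedure takes two inputs, $\alpha\in(0,1]$ and $\delta\in(0,1/2)$. Its guarantees concern trajectories for which $N_T\ge\alpha T$.

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the spectral norm and $\|\cdot\|_F$ for the Frobenius norm. The letter $C$ denotes universal constants, and $C_0,C_1$ are fixed, sufficiently large universal constants. Put
$$\Gamma_k=\sum_{i=0}^{k-1}A^i(A^i)^\top,\qquad \Lambda=\log\frac{2dT\|\Gamma_T\|}{\alpha\delta}.$$
The tuning parameters are
$$q=\Big\lceil4\log_2\frac{2dT}\delta\Big\rceil,\quad m=\Big\lceil\frac{32q}\alpha\Big\rceil,\quad \ell=\frac\alpha{32},\quad H=\frac{2qm}\ell,\quad \beta=2^{-q}.$$
They satisfy $8\le q\le C\Lambda$, $2q\le H\le C\Lambda^2/\alpha^2$ and $\beta\le(\delta/(2dT))^4$.

Running times are counted in exact real arithmetic, with rounding, elementary functions and symmetric eigendecomposition available. Ties are broken by fixed measurable rules. An estimator whose formula requires inverting a singular matrix is set to zero.

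### 2.2 The weight function $\omega$

For $J\subset\{0,\dots,m-1\}$, let $(f^J_j,g^J_j)_{j\in J}$ maximize $\sum_{j\in J} f_j$ subject to
$$0\le f_j\le1,\qquad |g_j|\le2qf_j,\qquad \sum_{j\in J}\big[f_jP'(j)+g_jP(j)\big]=0, \tag{1}$$
where the last condition is imposed for every real polynomial $P$ of degree at most $q$. This is a linear program with $q+1$ equality constraints, and zero is feasible. Set $f_j^J=g_j^J=0$ for $j\notin J$.

Given a Borel set $S$, a unit vector $u$ and a point $y$, let
$$j=\lfloor m\,u^\top y/\ell\rfloor\bmod m,\qquad J=\{0\le i<m:\ y+(i-j)(\ell/m)u\in S\},$$
and define
$$\omega(y;u,S)=f_j^J,\qquad h(y;u,S)=(m/\ell)\,g_j^J .$$
These two numbers are computed with $m$ oracle calls. Both vanish when $y\notin S$. The following lemma is proved in Section 7.1.

**Lemma 1.** *We have $0\le\omega\le\mathbf 1_S$ and $|h|\le H\omega$. Moreover, for every $\mu\in\mathbb R^d$, if $y=\mu+w$ with $w\sim\mathcal N(0,I)$, then*
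$$\big|\mathbb E[\omega(y;u,S)\,u^\top w-h(y;u,S)]\big|\le\beta, \tag{2}$$
$$\mathbb E\,\omega(y;u,S)\ge\mathbb P(y\in S)-\alpha/16. \tag{3}$$

The functions $\omega$ and $h$ do not depend on $\mu$. Hence (2) is a linear estimating equation for $u^\top\mu$.

### 2.3 Estimation of a single index

Given the past and the components of $x_{t+1}$ orthogonal to $u$, the law of $u^\top x_{t+1}$ depends on $A$ only through the index $u^\top Ax_t$. Truncation preserves this property, so $A^\top u$ can be estimated without estimating the rest of $A$.

Let $S_t^*=S_{t+1}$ if $x_t\in S_t$, and $S_t^*=\emptyset$ otherwise. Put
$$\omega_t(u)=\omega(x_{t+1};u,S_t^*),\qquad h_t(u)=h(x_{t+1};u,S_t^*).$$
Both vanish when $o_t=0$, so they are observable. Define
$$G_n(u)=\sum_{t=1}^n\omega_t(u)x_tx_t^\top,\qquad \hat a_n(u)=G_n(u)^{-1}\sum_{t=1}^n\big[\omega_t(u)\,u^\top x_{t+1}-h_t(u)\big]x_t .$$

We use these estimators for $u$ in the finite set
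$$\mathcal U=\{z/|z|:\ z\in\mathbb Z^d\setminus\{0\},\ \max_i|z_i|\le d\}.$$
This set contains the coordinate vectors and has at most $(2d+1)^d$ elements. For a unit vector $v$, round $dv$ to a nearest integer point and normalize. The result $[v]\in\mathcal U$ satisfies $|v-[v]|\le d^{-1/2}$.

Let $\hat A_n^{\rm row}$ be the matrix whose rows are the vectors $\hat a_n(u)^\top$, with $u$ running over the coordinate vectors. It is computed in polynomial time. We also consider
$$\hat A^{\rm md}\in\arg\min_B\ \max_{u\in\mathcal U}\big|G_T(u)^{1/2}\big(B^\top u-\hat a_T(u)\big)\big|,$$
which involves exponentially many directions. The next construction needs only polynomially many.

### 2.4 Adaptive choice of the directions

Let $b=\lfloor\alpha T/(12d)\rfloor$, and split $\{1,\dots,T\}$ into consecutive blocks $I_1,I_2,\dots$ of length $b$, the last one possibly shorter. Put $n_j=(j-2)b$. We call block $j$, and the times in it, *active* if $j\ge3$ and $N_{n_j}\ge\alpha T/2$.

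Fix a family $\mathcal E$ of $O(d^2)$ vectors of $\{-1,1\}^d$ whose coordinates are unbiased and four-wise independent under the uniform law on $\mathcal E$. Such a family can be constructed in polynomial time (Alon *et al.*, 1986). We write $\operatorname{av}$ for the average over $\sigma\in\mathcal E$.

We define positive semidefinite matrices $V_t$ recursively, with $V_t=0$ at inactive times. For block $j$, let
$$B_j=\frac1{2db}\sum_{\substack{i<j\\ j-i\ \text{even}}}\ \sum_{t\in I_i}V_t,\qquad W_j=\frac{e^{B_j}}{2\operatorname{tr}e^{B_j}}+\frac I{2d}.$$
Write $W_j=\sum_i\lambda_iv_iv_i^\top$ with orthonormal $v_i$. Let $L_j$ have columns $\sqrt{\lambda_i}\,v_i$, and let $K_j=(L_j^\top)^{-1}$. Since $\operatorname{tr}W_j=1$, each $L_j\sigma$ is a unit vector. Also $\|K_j\|\le\sqrt{2d}$.

If block $j$ is active, define a preliminary estimator $\bar A_j$ by
$$\bar A_j^\top v_i=\hat a_{n_j}([v_i])+(\hat A^{\rm row}_{n_j})^\top\big(v_i-[v_i]\big),\qquad1\le i\le d. \tag{4}$$
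For $t$ in this block, compute
$$c_t=\operatorname{av}\omega_t(L_j\sigma),\qquad E_t=\operatorname{av}\big[\omega_t(L_j\sigma)\sigma\sigma^\top\big]-c_tI,\qquad \bar h_t=\operatorname{av}\big[h_t(L_j\sigma)\sigma\big],$$
$$V_t=\tfrac13K_j\big(E_t^2+H^{-2}\bar h_t\bar h_t^\top\big)K_j^\top,$$
$$\zeta_t=c_tx_{t+1}+K_j\big[E_tL_j^\top(x_{t+1}-\bar A_jx_t)-\bar h_t\big].$$
All these quantities vanish when $o_t=0$. The final estimator is
$$\hat A=\Big(\sum_{t\text{ active}}\zeta_tx_t^\top\Big)\Big(\sum_{t\text{ active}}c_tx_tx_t^\top\Big)^{-1}. \tag{5}$$

The matrix $V_t$ records the directions in which censoring may have perturbed $\zeta_t$, and $W_j$ gives these directions more weight later on. The matrices $L_j$ and $\bar A_j$, and the event that block $j$ is active, are $\mathcal F_{n_j+1}$-measurable. They are therefore fixed at least $b$ steps before they are used.

There are $O(d/\alpha)$ blocks. Computing $\hat A$ takes $O(d^2T/\alpha)$ evaluations of $(\omega,h)$ and polynomially many further operations.

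## 3 Finite-sample results

### 3.1 Arbitrary dynamics

The first result makes no assumption on $A$.

**Theorem 2.** *Let $k\ge1$ be an integer such that $T\ge C_0\alpha^{-3}kd\Lambda$, and put*
$$\varepsilon_0=C_1\alpha^{-7/2}\Lambda^{5/2}\sqrt{d/T}.$$
*There is an event $\Omega_1$ of probability at least $1-\delta/2$ on which*
$$\big|\Gamma_k^{1/2}\big(\hat a_n(u)-A^\top u\big)\big|\le\varepsilon_0 \tag{6}$$
*for all $u\in\mathcal U$ and all $n\le T$ with $N_n\ge\alpha T/2$. On $\Omega_1\cap\{N_T\ge\alpha T/2\}$, we also have*
$$\|(\hat A_T^{\rm row}-A)\Gamma_k^{1/2}\|_F\le\sqrt d\,\varepsilon_0,\qquad \|(\hat A^{\rm md}-A)\Gamma_k^{1/2}\|\le4\varepsilon_0.$$

*Proof.* **Step 1.** We bound the weighted design from below. For fixed $u$, the variable $\omega_t(u)-o_t$ lies in $[-1,0]$. By (3), its conditional mean given $\mathcal F_t$ is at least $-\alpha/16$. The maximal Azuma–Hoeffding inequality gives
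$$\mathbb P\Big(\exists n\le T:\ \sum_{t\le n}(\omega_t(u)-o_t)<-\alpha T/8\Big)\le e^{-\alpha^2T/128}. \tag{7}$$
A union bound over $\mathcal U$ costs at most $\delta/8$. Outside this exceptional event, $N_n\ge\alpha T/2$ implies $\sum_{t\le n}\omega_t(u)\ge\alpha T/5$. On the event of Proposition 7, which fails with probability at most $\delta/4$, it follows that
$$G_n(u)\succeq10^{-5}\alpha^3T\,\Gamma_k\succeq I,\qquad \log\det(I+G_n(u))\le Cd\Lambda. \tag{8}$$

**Step 2.** Put $\eta_t(u)=\omega_t(u)u^\top w_t-h_t(u)$. Then
$$\hat a_n(u)-A^\top u=G_n(u)^{-1}\sum_{t\le n}\eta_t(u)x_t.$$
Apply Proposition 5 to each $u\in\mathcal U$, with failure probability $\delta/(8|\mathcal U|)$. Let $\Omega_1$ be the intersection of all the good events used so far. Since $I+G_n(u)\preceq2G_n(u)$, on $\Omega_1$ we have
$$\big|G_n(u)^{1/2}\big(\hat a_n(u)-A^\top u\big)\big|\le CH\sqrt{d\Lambda}. \tag{9}$$
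Together, (8) and (9) prove (6). Summing over the rows gives the Frobenius bound.

**Step 3.** The criterion defining $\hat A^{\rm md}$, evaluated at $B=A$, is at most the right side of (9). The same is then true at $\hat A^{\rm md}$. Hence $D=\Gamma_k^{1/2}(\hat A^{\rm md}-A)^\top$ satisfies $|Du|\le2\varepsilon_0$ on $\mathcal U$. In particular $\|D\|\le2\sqrt d\,\varepsilon_0$. For any unit vector $v$,
$$|Dv|\le|D[v]|+d^{-1/2}\|D\|\le4\varepsilon_0.\qquad\square$$

### 3.2 The spectral rate in polynomial time

**Assumption 2.** The spectral radius of $A$ is less than one.

Let $\Gamma=\lim_k\Gamma_k$, $\tilde A=\Gamma^{-1/2}A\Gamma^{1/2}$ and $\tilde x_t=\Gamma^{-1/2}x_t$. Define the mixing time
$$\tau=\min\{k\ge1:\ \|\tilde A^k\|\le1/2\}.$$
The identity $\Gamma=\Gamma_k+A^k\Gamma(A^k)^\top$ shows that $\|\tilde A\|\le 1$ and gives
$$\|\tilde A^n\|\le2^{-\lfloor n/\tau\rfloor},\qquad \Gamma_\tau\succeq\tfrac34\Gamma. \tag{10}$$
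The procedure uses neither $\tau$ nor $\Gamma$.

**Theorem 3.** *Under Assumptions 1 and 2, if $T\ge C_0\alpha^{-3}\tau d\Lambda$, the polynomial-time estimator (5) satisfies*
$$\mathbb P\left(N_T\ge\alpha T\ \text{ and }\ \|(\hat A-A)\Gamma^{1/2}\|>C\alpha^{-13/2}\Lambda^{7/2}\sqrt{\frac dT}\right)\le\delta.$$

Since $I\preceq\Gamma_T\preceq\Gamma$, the same bound holds for $\|(\hat A-A)\Gamma_T^{1/2}\|$ and for $\|\hat A-A\|$. We deduce the theorem from the following statement.

**Main Lemma.** *Under the hypotheses of Theorem 3, let $\Omega_1$ be the event of Theorem 2 with $k=\tau$. There is an event $\Omega_2$ of probability at least $1-3\delta/8$ such that, on $\Omega_1\cap\Omega_2$,*
$$\Big\|\sum_{t\text{ active}}(\zeta_t-c_tAx_t)\tilde x_t^\top\Big\|\le C\Lambda\varepsilon_0T.$$

*Proof of Theorem 3.* The inactive blocks contain at most $\alpha T/2+2b\le2\alpha T/3$ recorded transitions. If $N_T\ge\alpha T$, the active blocks therefore contain at least $\alpha T/3$.

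For $t\in I_j$, the directions $L_j\sigma$ and the event that $t$ is active are $\mathcal F_t$-measurable. The argument for (7) thus applies to $(c_t-o_t)\mathbf 1_{t\text{ active}}$. Outside an event of probability $\delta/8$, the condition $N_T\ge\alpha T$ implies
$$\sum_{t\text{ active}}c_t\ge\alpha T/3-\alpha T/8\ge\alpha T/5.$$
The conclusion of Proposition 7 holds on $\Omega_1$. With (10), it gives
$$\sum_{t\text{ active}}c_t\tilde x_t\tilde x_t^\top\succeq\tfrac34\,10^{-5}\alpha^3T\,I.$$
Finally,
$$(\hat A-A)\Gamma^{1/2}=\Big(\sum_{t\text{ active}}(\zeta_t-c_tAx_t)\tilde x_t^\top\Big)\Big(\sum_{t\text{ active}}c_t\tilde x_t\tilde x_t^\top\Big)^{-1}.$$
By the Main Lemma, this matrix has norm at most $C\alpha^{-3}\Lambda\varepsilon_0$. The failure probabilities add up to at most $\delta$. $\square$

## 4 Comparison with earlier bounds

In this section $\alpha$ is fixed, and $\tilde O$ and $\gtrsim$ hide logarithmic factors.

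### 4.1 Stable diagonalizable systems

Suppose that $A$ has spectral radius $\rho<1$ and an eigenvector matrix with condition number $\kappa$. Then $\|\Gamma_T\|\le T\kappa^2$ and $\|\tilde A^k\|\le\kappa^2\rho^k(1-\rho^2)^{-1/2}$. Hence $\tau=\tilde O(1/(1-\rho))$.

Plevrakis (2021, Theorem 1) assumes that a constant fraction of the states is observed. He also assumes that the next state is observed with probability bounded below, except at $n_0$ of the observed times. He shows that a constant fraction of the transitions is then recorded with probability $1-o(1)$, so our theorems apply in his setting. The guarantees for the error weighted by $\Gamma_T^{1/2}$ compare as follows.

| | Plevrakis (2021) | Theorem 3 |
|---|---|---|
| Required length | $T\gtrsim d^2+d/(1-\rho)+dn_0$ | $T\gtrsim d/(1-\rho)$ |
| Frobenius error | $\tilde O\big(\sqrt{(d^2+dn_0)/T}\big)$ | $\tilde O(d/\sqrt T)$ |
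| Spectral error | only through the Frobenius bound | $\tilde O(\sqrt{d/T})$ |

### 4.2 Optimality

The choice $S_t=\mathbb R^d$ is allowed, so lower bounds for uncensored data apply. Let $d\ge2$, $\delta<1/4$ and $\varepsilon\le\rho/2048$. Simchowitz *et al.* (2018, Section 2.2) prove that there is a universal $c_0>0$ with the following property. If
$$T\sum_{i<T}\rho^{2i}\le c_0\,\frac{d+\log(1/\delta)}{\varepsilon^2},$$
then every estimator has spectral error at least $\varepsilon$ with probability at least $\delta$, for some $A=\rho O$ with $O$ orthogonal.

For $\rho=1/2$ we have $\tau=1$ and $\Gamma=\frac43I$. Thus the rate in Theorem 3, and the linear dependence of the required length on $d$, are optimal up to logarithms.

### 4.3 Systems that do not mix

If $A$ is diagonalizable with $\rho\le1$, then $\Lambda$ is still logarithmic in $d$, $T$ and $\kappa$. Theorem 2 applies with $k=1$ as soon as $T\gtrsim d$.

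If $A$ is orthogonal, then $\Gamma_k=kI$, and we may take $k$ of order $T/(d\Lambda)$. The polynomial-time estimator $\hat A_T^{\rm row}$ then has Frobenius error $\tilde O(d^{3/2}/T)$. The estimator $\hat A^{\rm md}$ has spectral error $\tilde O(d/T)$, which is the bound of Simchowitz *et al.* (2018) for uncensored least squares.

## 5 Proof of Main Lemma

For an active time $t\in I_j$, write $L,K,W,\bar A$ for the matrices of block $j$. We have
$$\zeta_t-c_tAx_t=\xi_t+r_t,$$
where
$$r_t=KE_tL^\top(A-\bar A)x_t,\qquad \xi_t=c_tw_t+K\big(E_tL^\top w_t-\bar h_t\big).$$
Since $KL^\top=I$, we may also write
$$\xi_t=K\big[(c_tI+E_t)L^\top w_t-\bar h_t\big]=K\operatorname{av}\big[\eta_t(L\sigma)\,\sigma\big]. \tag{11}$$
At inactive times, set $\xi_t=r_t=0$.

Put $R=3\sqrt q\le H$. By Gaussian concentration, a centered Gaussian vector $Y$ with $\mathbb E|Y|^2\le1$ satisfies
$$\mathbb P(|Y|>R)\le e^{-(R-1)^2/2}\le\beta^2. \tag{12}$$
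This applies to $d^{-1/2}\tilde x_t$, and to $L^\top w_t$ conditionally on $\mathcal F_t$. Combining it with Proposition 8, we find that with probability at least $1-\delta/8$,
$$\max_{t\le T}|\tilde x_t|\le R\sqrt d,\qquad \max_{t\text{ active}}|L^\top w_t|\le R,\qquad \Big\|\sum_{t=1}^T\tilde x_t\tilde x_t^\top\Big\|+\Big\|\sum_{t=1}^Tw_tw_t^\top\Big\|\le CT. \tag{13}$$

**Step 1.** We first show that, on every trajectory,
$$\Big\|\sum_tV_t\Big\|\le T(8+\log d). \tag{14}$$

The functions $\sigma_i$ are orthonormal on $\mathcal E$, and so are the functions $\sigma_i\sigma_{i'}$ with $i<i'$. The symmetric matrix $E_t$ has zero diagonal. Bessel's inequality therefore gives
$$\|E_t\|_F^2\le2,\qquad|\bar h_t|\le H.$$
Since $K^\top WK=I$, it follows that $\operatorname{tr}(WV_t)\le1$. Since $W\succeq I/(2d)$, we also get $\|V_t\|\le2d$.

Let $Q_j=(2db)^{-1}\sum_{t\in I_j}V_t$, so that $B_{j+2}=B_j+Q_j$. Then $0\preceq Q_j\preceq I$, and
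$$\frac{\operatorname{tr}(e^{B_j}Q_j)}{\operatorname{tr}e^{B_j}}\le2\operatorname{tr}(W_jQ_j)\le\frac1d.$$
The Golden–Thompson inequality and the bound $e^{Q_j}\preceq I+2Q_j$ yield
$$\operatorname{tr}e^{B_{j+2}}\le\operatorname{tr}(e^{B_j}e^{Q_j})\le(1+2/d)\operatorname{tr}e^{B_j}.$$
We iterate separately over the odd and the even blocks, starting from $B_1=B_2=0$. There are at most $2T/b$ blocks, so
$$\Big\|\sum_jQ_j\Big\|\le2\log d+\frac{4T}{bd}.$$
Multiplying by $2db$ and using $db\le T/12$ proves (14).

**Step 2.** We now study $r_t$. Fix an active block $j$, and put $\Delta_i=(\bar A-A)^\top v_i$. By (4),
$$\Delta_i=\big(\hat a_{n_j}([v_i])-A^\top[v_i]\big)+(\hat A^{\rm row}_{n_j}-A)^\top(v_i-[v_i]).$$
On $\Omega_1$, (6) gives $|\Gamma_\tau^{1/2}\Delta_i|\le\varepsilon_0+\sqrt d\,\varepsilon_0\,d^{-1/2}=2\varepsilon_0$. By (10), $|\Gamma^{1/2}\Delta_i|\le3\varepsilon_0$.

The vector $\Delta_i$ is $\mathcal F_{t_0}$-measurable, where $t_0=n_j+1$. For $t\in I_j$, the condition on $T$ gives $t-t_0\ge b\ge\tau\lceil\log_2d\rceil$. Write
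$$\Delta_i^\top x_t=(\Gamma^{1/2}\Delta_i)^\top\tilde A^{t-t_0}\tilde x_{t_0}+\Delta_i^\top\big(x_t-A^{t-t_0}x_{t_0}\big).$$
By (10) and (13), the first term is at most $R|\Gamma^{1/2}\Delta_i|$ in absolute value. Given $\mathcal F_{t_0}$, the second term is centered Gaussian with variance at most $|\Gamma^{1/2}\Delta_i|^2$. By (12), it obeys the same bound for all $i$ and all active $t$, outside an event of probability $dT\beta^2\le\delta/8$. Consequently,
$$|L^\top(A-\bar A)x_t|^2=\sum_i\lambda_i(\Delta_i^\top x_t)^2\le36R^2\varepsilon_0^2.$$
It follows that
$$r_tr_t^\top\preceq36R^2\varepsilon_0^2\,KE_t^2K^\top\preceq108R^2\varepsilon_0^2\,V_t.$$
Using (13) and (14),
$$\Big\|\sum_tr_t\tilde x_t^\top\Big\|\le\Big\|\sum_tr_tr_t^\top\Big\|^{1/2}\Big\|\sum_t\tilde x_t\tilde x_t^\top\Big\|^{1/2}\le C\Lambda\varepsilon_0T. \tag{15}$$

**Step 3.** It remains to study $\xi_t$. We have $0\preceq c_tI+E_t\preceq\operatorname{av}[\sigma\sigma^\top]=I$. Hence (11), (2) and Bessel's inequality give
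$$|\xi_t|\le\sqrt{2d}\,\big(|L^\top w_t|+H\big),\qquad |\mathbb E[\xi_t\mid\mathcal F_t]|\le\sqrt{2d}\,\beta. \tag{16}$$
Define
$$Z_t=\xi_t\tilde x_t^\top\,\mathbf 1_{|L^\top w_t|\le R}\,\mathbf 1_{|\tilde x_t|\le R\sqrt d}.$$
Then $\|Z_t\|\le3dHR$, and $Z_t=\xi_t\tilde x_t^\top$ on the event (13).

By (12), (16) and the Cauchy–Schwarz inequality, the truncation of $L^\top w_t$ changes the conditional mean of $\xi_t$ by at most $\sqrt{2d}(1+H)\beta$. Therefore
$$\sum_t\|\mathbb E[Z_t\mid\mathcal F_t]\|\le CdTHR\beta\le CHR.$$
When $|L^\top w_t|\le R$, we have $|\xi_t|^2\le8dH^2$ and
$$\xi_t\xi_t^\top\preceq3\big(w_tw_t^\top+R^2KE_t^2K^\top+K\bar h_t\bar h_t^\top K^\top\big)\preceq3w_tw_t^\top+9H^2V_t.$$
On the event (13), these inequalities and (14) give
$$\Big\|\sum_tZ_tZ_t^\top\Big\|\le CdTH^2R^2q,\qquad\Big\|\sum_tZ_t^\top Z_t\Big\|\le CdTH^2.$$
Apply Proposition 6 with $\lambda=(6HR\sqrt{dT})^{-1}$ and $\gamma=\delta/8$. This choice is admissible because $T\ge d$. We obtain
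$$\Big\|\sum_t\xi_t\tilde x_t^\top\Big\|\le CHRq\sqrt{dT}\le C\Lambda\varepsilon_0T. \tag{17}$$
We have excluded three events, each of probability at most $\delta/8$. Adding (15) and (17) completes the proof. $\square$

## 6 Conclusion

For stable systems, arbitrary adaptive censoring costs only logarithmic factors in spectral norm, provided that a constant fraction of the transitions is recorded. The rate is attained in polynomial time, from a trajectory whose length is nearly linear in the dimension for a fixed mixing time.

Without mixing, we obtain Frobenius bounds in polynomial time, but the spectral bound uses exponentially many directions. We do not know whether it can be attained in polynomial time in that regime. The powers of $\alpha$ and $\Lambda$ have not been optimized.

## 7 Appendix

### 7.1 Integration by parts on a Borel set

**Lemma 4.** *For every $J$, the solution of (1) satisfies $\sum_jf_j^J\ge|J|-q$.*

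*Proof.* We dualize the equality constraints, whose multipliers are the coefficients of a polynomial $P$. By linear programming duality, the optimal value equals
$$\inf_{\deg P\le q}\ \sum_{j\in J}\ \max_{0\le f\le1,\ |g|\le2qf}\big[f-fP'(j)-gP(j)\big]=\inf_{\deg P\le q}\ \sum_{j\in J}\big(1-P'(j)+2q|P(j)|\big)_+.$$
A term on the right is smaller than one only if $P'(j)>2q|P(j)|$. In that case $P$ is not constant, and either $P(j)=0$ or
$$\Big|\sum_{z}\frac1{j-z}\Big|=\frac{|P'(j)|}{|P(j)|}>2q,$$
where $z$ runs over the complex roots of $P$ with multiplicity. In both cases, some root lies at distance less than $1/2$ from $j$. A root is this close to at most one integer. Hence at most $q$ terms are smaller than one. $\square$

*Proof of Lemma 1.* The pointwise bounds follow from (1).

Condition on the component of $y$ orthogonal to $u$. The variable $r=u^\top y$ then has density $p(r)=\varphi(r-u^\top\mu)$, where $\varphi$ is the standard normal density. Regard $\omega$, $h$ and $\mathbf 1_S$ as functions of $r$. The conditional expectation in (2) equals $-\int(\omega p'+hp)$.

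Partition the line into cells $\mathcal I=[a\ell,(a+1)\ell)$, $a\in\mathbb Z$. For fixed $\vartheta\in[0,1)$, the $m$ points
$$a\ell+(j+\vartheta)\ell/m,\qquad0\le j<m,$$
all give the same set $J$. Apply (1) to the polynomial $j\mapsto P(a\ell+(j+\vartheta)\ell/m)$, apply Lemma 4, and integrate over $\vartheta$. This gives
$$\int_{\mathcal I}(\omega P'+hP)=0\quad(\deg P\le q),\qquad\int_{\mathcal I}\Big(\omega-\mathbf 1_S+\frac qm\Big)\ge0. \tag{18}$$

On each cell, take for $P$ the Taylor polynomial of $p$ of degree $q$ at the left endpoint. On that cell,
$$|p-P|\le\frac{\ell^q}{q!}\int_{\mathcal I}|p^{(q+1)}|,\qquad|p'-P'|\le\frac{\ell^{q-1}}{(q-1)!}\int_{\mathcal I}|p^{(q+1)}|.$$
The $n$th Hermite polynomial has second moment $n!$ under $\varphi$, so $\int|p^{(n)}|\le\sqrt{n!}$. Summing over the cells, we find
$$\Big|\int(\omega p'+hp)\Big|\le(q+H\ell)\,\ell^q\,\frac{\sqrt{(q+1)!}}{q!}\le3qm\,\ell^q\le99q^2\,32^{-q}\le2^{-q}.$$
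This proves (2).

The function $D=\omega-\mathbf 1_S+q/m$ satisfies $|D|\le1$. By the second part of (18), $\int_{\mathcal I}Dp\ge-\ell\int_{\mathcal I}|p'|$ on each cell. Summing gives $\int Dp\ge-\ell$. Since $q/m+\ell\le\alpha/16$, this proves (3). $\square$

### 7.2 Martingale inequalities

The first inequality uses the method of mixtures, as in Abbasi-Yadkori *et al.* (2011). The weights $\omega_t(u)$ are not predictable, so we give a proof.

**Proposition 5.** *Fix a unit vector $u$ and $\gamma\in(0,1)$. Put $\nu=32H^2$, $G_n=G_n(u)$ and $M_n=\sum_{t\le n}\eta_t(u)x_t$. With probability at least $1-\gamma$, for all $n\le T$,*
$$M_n^\top(I+G_n)^{-1}M_n\le\nu\big[\log\det(I+G_n)+2\log(e/\gamma)\big].$$

*Proof.* Fix $a\in\mathbb R^d$. Write $z=a^\top x_t$, $Y=u^\top w_t$ and
$$X_t=\nu^{-1}\big(\eta_tz-\omega_tz^2/2\big).$$
By Lemma 1, $|\eta_t|\le\omega_t(|Y|+H)$.

Consider first the event $|Y|\le H$. If $|z|\ge4H$, then $X_t\le0$. If $|z|<4H$, then $|X_t|\le4H\omega_t|z|/\nu\le1/2$, so that $X_t^2\le\omega_tz^2/(2\nu)$ and
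$$e^{X_t}\le1+X_t+X_t^2\le1+\eta_tz/\nu.$$
On the event $|Y|>H$, we have $X_t\le(|Y|+H)^2/(2\nu)\le Y^2/4$ and $|\eta_t|\le2|Y|$. Since $H\ge2q$, both $\mathbb E[e^{Y^2/4}\mathbf 1_{|Y|>H}]$ and $\mathbb E[2|Y|\mathbf 1_{|Y|>H}]$ are at most $\beta$.

The variable $z$ is $\mathcal F_t$-measurable. In both ranges of $z$, these bounds and (2) give
$$\mathbb E[e^{X_t}\mid\mathcal F_t]\le1+\frac{4H}\nu\,2\beta+\beta\le e^{1/T}.$$
Thus $\exp\{\nu^{-1}(a^\top M_n-a^\top G_na/2)-n/T\}$ is a supermartingale. Integrating over $a\sim\mathcal N(0,\nu I)$ shows that
$$e^{-n/T}\det(I+G_n)^{-1/2}\exp\Big\{\frac1{2\nu}M_n^\top(I+G_n)^{-1}M_n\Big\}$$
is a nonnegative supermartingale starting at one. Ville's inequality gives the result. $\square$

The second inequality follows the matrix supermartingale method of Tropp (2011); see also Howard *et al.* (2020). We use the following consequence of Lieb's theorem. If $M$ is a fixed symmetric matrix and $X$ is a bounded random symmetric matrix, then
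$$\mathbb E\operatorname{tr}e^{M+X}\le\operatorname{tr}\exp\big(M+\log\mathbb Ee^X\big). \tag{19}$$

**Proposition 6.** *Let $\lambda>0$ and $\gamma\in(0,1)$. Let $Z_1,\dots,Z_T$ be $d\times d$ matrices such that $Z_t$ is $\mathcal F_{t+1}$-measurable and $\lambda\|Z_t\|\le1/2$. With probability at least $1-\gamma$,*
$$\Big\|\sum_tZ_t\Big\|\le\sum_t\|\mathbb E[Z_t\mid\mathcal F_t]\|+\lambda\max\Big\{\Big\|\sum_tZ_tZ_t^\top\Big\|,\Big\|\sum_tZ_t^\top Z_t\Big\|\Big\}+\frac{\log(2d/\gamma)}\lambda.$$

*Proof.* Let $D_t=\begin{pmatrix}0&Z_t\\Z_t^\top&0\end{pmatrix}$ and $\bar D_t=\mathbb E[D_t\mid\mathcal F_t]$. Since $e^{x-x^2}\le1+x$ for $|x|\le1/2$,
$$\mathbb E\big[e^{\lambda D_t-\lambda^2D_t^2}\mid\mathcal F_t\big]\preceq I+\lambda\bar D_t\preceq e^{\lambda\bar D_t}.$$
The logarithm is operator monotone. Applying (19) conditionally at each time therefore gives
$$\mathbb E\operatorname{tr}\exp\sum_t\big(\lambda D_t-\lambda^2D_t^2-\lambda\bar D_t\big)\le2d.$$
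By Markov's inequality, the largest eigenvalue of the sum is at most $\log(2d/\gamma)$ with probability at least $1-\gamma$. The largest eigenvalue of $\sum_tD_t$ is $\|\sum_tZ_t\|$, and $D_t^2$ is block diagonal with blocks $Z_tZ_t^\top$ and $Z_t^\top Z_t$. The result follows. $\square$

### 7.3 Design matrices

The next result uses the small-ball method of Simchowitz *et al.* (2018). Plevrakis (2021) introduced its simultaneous use over all large sets of times.

**Proposition 7.** *If $T\ge C_0\alpha^{-3}kd\Lambda$, the following statements hold together with probability at least $1-\delta/4$.*

1. *$\sum_{t\le T}|x_t|^2\le R_0^2$, where $R_0^2=8dT\|\Gamma_T\|/\delta$.*
2. *For all $p_1,\dots,p_T\in[0,1]$ with $\sum_tp_t\ge\alpha T/5$, we have $\sum_tp_tx_tx_t^\top\succeq10^{-5}\alpha^3T\,\Gamma_k$.*

*Proof.* By Markov's inequality, the first statement fails with probability at most $\delta/8$.

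Let $a=\alpha/100$ and $y_t=\Gamma_k^{-1/2}x_t$, and fix a unit vector $v$. For $t\ge k$, the variable $v^\top y_t$ is Gaussian with variance one given $\mathcal F_{t-k}$. Hence
$$\mathbb P\big(|v^\top y_t|\le2a\mid\mathcal F_{t-k}\big)\le2a.$$
Apply the Azuma–Hoeffding inequality in each residue class modulo $k$, with deviation $aT/k$. Outside an event of probability $ke^{-2a^2T/k}$,
$$\#\{t\le T:\ |v^\top y_t|\le2a\}\le k+3aT\le4aT.$$
Take a union bound over an $(a/R_0)$-net of the sphere with at most $(3R_0/a)^d\le e^{Cd\Lambda}$ points. For $C_0$ large enough, this costs at most $\delta/8$.

Under the first statement, $|y_t|\le|x_t|\le R_0$. Every unit vector $v$ therefore satisfies $|v^\top y_t|>a$ at all but $4aT\le\alpha T/10$ times. It follows that
$$\sum_tp_t(v^\top y_t)^2\ge a^2\alpha T/10=10^{-5}\alpha^3T.\qquad\square$$

**Proposition 8.** *Under the hypotheses of Theorem 3, with probability at least $1-\delta/16$, both $\|\sum_{t=1}^T\tilde x_t\tilde x_t^\top\|$ and $\|\sum_{t=1}^Tw_tw_t^\top\|$ are at most $16T$.*

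*Proof.* Fix a unit vector $v$. The vector $Y=(v^\top\tilde x_t)_{t\le T}$ is centered Gaussian, and $|\operatorname{Cov}(Y_s,Y_t)|\le\|\tilde A^{|t-s|}\|$. By (10), its covariance matrix has norm at most $4\tau$ and trace at most $T$. Gaussian concentration gives
$$\mathbb P(|Y|>2\sqrt T)\le e^{-T/(8\tau)}.$$
A union bound over a $1/2$-net with at most $5^d$ points proves the first claim, with failure probability $5^de^{-T/(8\tau)}\le\delta/32$. The same argument applies to $(v^\top w_t)_{t\le T}$. $\square$
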